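# Strategyproof linear regression with optimality guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear regression when each response is reported by an agent who wants the fit to pass close to her own point. Least squares can be manipulated in this setting. Least absolute deviations cannot, but its residual sum of squares may be about $n$ times the optimum on $n$ points. Chen, Podimata, Procaccia and Shah showed that a factor 2 is unavoidable, and asked whether any strategyproof mechanism improves on the factor $n$. We determine the best factor exactly: with $d$ features and an intercept, it is $d+2$. It is attained by a hybrid rule that weights the points using the $\ell_2$ geometry and then fits in $\ell_1$. For the sum of $p$-th powers of the residuals, the best factor is $(d+2)^{p-1}$. If agents minimize their expected distance to the fit, randomization removes the growth in $d$, and the best factor for the squared loss is exactly $2-1/(\lfloor d/2\rfloor+2)$.

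## I. Introduction

### A. Problem

Regression models are often fitted to data supplied by parties who care about the result. A retailer may, for example, regress the demand reported by its stores on their characteristics and then ship the fitted quantities. A manager who expects too small a shipment gains by overstating demand. A fitting rule is *strategyproof* if no such misreport can ever help [Perote and Perote-Peña, 2004; Dekel et al., 2010].

Suppose that agent $i\in\{1,\dots,n\}$ has public features $x_i\in\mathbb R^d$ and a private response $y_i\in\mathbb R$. A mechanism collects the responses and returns an affine function. Its *approximation ratio* is the worst-case ratio of its residual sum of squares to that of ordinary least squares (OLS).

OLS itself is not strategyproof. The standard alternative, $\ell_1$-ERM, minimizes the sum of absolute residuals and has ratio at most $n$. [Chen et al., 2018] proved that strategyproofness forces a ratio of at least 2, and left open whether some strategyproof mechanism is more efficient than $\ell_1$-ERM. We know of no later improvement to either bound for deterministic mechanisms.

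Our approach has a parallel in robust clustering, where [Jana et al., 2023] faced a similar conflict. The purely $\ell_2$ method is accurate but fragile, and the purely $\ell_1$ method is robust but suboptimal. They obtained both properties by mismatching the metrics: the estimate is a median, while the $\ell_2$ geometry decides which points enter that median. Our regression rule also combines the two metrics, in two steps.

- *Weighting step:* give each agent a weight equal to the Euclidean length of her whitened design row.
- *Estimation step:* minimize the weighted sum of absolute residuals.

The second step provides the incentives, and the first provides the accuracy. Our contributions are as follows.

- First, we show that the hybrid rule is group strategyproof with ratio at most $d+2$, for every design and every $n$. For a line in the plane the ratio is 3, whereas that of $\ell_1$-ERM can exceed $n-5$. Other weights give ratio $(d+2)^{p-1}$ for the loss $\sum_i|y_i-\hat y_i|^p$.
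- Second, we show that these constants are optimal for every $d$ and every $1\le p<\infty$. For the squared loss, the lower bound also holds for lotteries over strategyproof mechanisms.
- Third, for agents who minimize expected distance, we give a truthful randomized mechanism with ratio $2-1/(\lfloor d/2\rfloor+2)<2$, and we prove a matching lower bound.

Section II shows why the unweighted fit fails. Section III gives the mechanisms, and Section IV gives their guarantees. Section V outlines the arguments, and the appendices contain the complete proofs.

**Remark 1.** As in [Chen et al., 2018], the features cannot be misreported, each agent holds one point, and there are no payments. The guarantees concern the loss on the given points and make no distributional assumption.

### B. Related works

For $d=0$ the problem is facility location on a line [Moulin, 1980; Procaccia and Tennenholtz, 2013]. For the squared loss, [Feldman and Wilf, 2013] showed that the median has the optimal deterministic ratio 2. They also showed that an even mixture of the mean and a random dictator has the optimal randomized ratio $3/2$. [Feigenbaum et al., 2017] proved that the median is optimal among deterministic mechanisms for every $p$. Our results extend these constants to all dimensions.

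For $d\ge1$, [Perote and Perote-Peña, 2004] constructed strategyproof estimators for simple regression. [Dekel et al., 2010] proved that $\ell_1$-ERM is group strategyproof. [Chen et al., 2018], the closest work to ours, extended this to weighted fits and single-peaked preferences. The incentive property of our deterministic rule is therefore known, and we include a short proof only for completeness. What is new is the choice of weights, its analysis, and the lower bounds. Other work allows payments [Cai et al., 2015; Cummings et al., 2015] or studies equilibria of manipulable estimators [Hossain and Shah, 2020].

The constant $d+2$ also arises in volume sampling. Interpolating $d+1$ points, drawn with probability proportional to their squared determinant, achieves this ratio in expectation [Dereziński and Warmuth, 2017]. That procedure can be read as a lottery over strategyproof mechanisms. We match it deterministically and show that no such lottery does better. Related $\ell_p$ constants appear in column subset selection [Dan et al., 2019].

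We borrow several tools. The weights for $p\neq2$ are those of [Lewis, 1978]. The summation of principal minors in Appendix D follows [Deshpande et al., 2006]. Our hard instance is a version of the division problem of [Sprumont, 1991]. We analyze it with a discrete envelope argument in the spirit of [Myerson, 1981], and we move identical agents one at a time as in [Lu et al., 2010].

## II. Suboptimality of the unweighted $\ell_1$ fit

The two metrics disagree about a point far from the rest of the design. Its pull on the slope grows linearly with its distance under $\ell_1$, and quadratically under the squared loss. The $\ell_1$ fit can therefore ignore a point that dominates the squared loss.

**Theorem 1.** *For every odd $n\ge5$ there is an instance with $d=1$ on which the residual sum of squares of $\ell_1$-ERM exceeds $n-5$ times the optimum.*

The proof is in Appendix A. It suggests that distant points should receive more weight. This is the opposite of the usual practice in robust regression, and it is possible here because the features are trusted.

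## III. Methodology

**Notation.** Write $[n]=\{1,\dots,n\}$ and $r=d+1$. Let $X\in\mathbb R^{n\times r}$ have rows $a_i^{\mathsf T}=(1,x_i^{\mathsf T})$. We assume that $X$ has rank $r$. Otherwise one deletes redundant columns, which only improves the upper bounds.

Let $V$ be the column space of $X$, and let $H$ be the orthogonal projection onto $V$. We identify a fit with its vector of fitted values $\hat y\in V$. For $S\subseteq[n]$, let $y_S$ be the subvector, $H_S$ the principal submatrix, and $H_{\cdot S}$ the columns indexed by $S$. We set $\det H_\emptyset=1$.

We use the following theorem of [Lewis, 1978], in the matrix form given by [Cohen and Peng, 2015]. If $1\le p<\infty$ and $X$ has full column rank and no zero row, then there are $\tau_1,\dots,\tau_n>0$ such that

$$
\tau_i^{2/p}=a_i^{\mathsf T}\Big(\sum_{j}\tau_j^{1-2/p}a_ja_j^{\mathsf T}\Big)^{-1}a_i,\qquad i\in[n]. \tag{1}
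$$

For $p=2$ these are the leverage scores $\tau_i=H_{ii}$, so our results for the squared loss do not need this theorem.

The deterministic mechanism can also restrict the fit to a nonempty closed convex set $\mathcal K\subseteq V$. Ordinary regression is the case $\mathcal K=V$.

> **Algorithm 1: The hybrid fit**
>
> **Input:** design $X$, reports $y$, exponent $p$, constraint set $\mathcal K$.
>
> 1. **Weighting step:** set $w_i=\tau_i^{1-1/p}$. For $p=2$ this is $w_i=\sqrt{H_{ii}}$.
> 2. **Estimation step:** minimize $\sum_i w_i|y_i-z_i|$ over $z\in\mathcal K$.
>
> **Output:** the minimizer $\hat y$ of smallest Euclidean norm.

The minimizers form a nonempty compact convex set, so the output is well defined.

The randomized mechanism combines the two metrics differently. It spends half of the degrees of freedom on interpolating points exactly, as an $\ell_1$ fit does, and the other half on least squares.

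> **Algorithm 2: The randomized hybrid fit**
>
> **Input:** design $X$, reports $y$.
>
> 1. **Selection step:** let $s$ be $\lfloor r/2\rfloor$ or $\lceil r/2\rceil$ with equal probability. Draw $S\subseteq[n]$ of size $s$ with probability $\det H_S/\binom rs$.
> 2. **Estimation step:** minimize $\|y-z\|_2$ over $z\in V$ subject to $z_S=y_S$.
>
> **Output:** the minimizer $\hat y$.

The probabilities sum to one by Lemma 8. To draw $S$ in polynomial time, sample the determinantal process with kernel $H$ [Hough et al., 2006] and keep $s$ of its $r$ points uniformly at random.

## IV. Main results

### A. Strategic regression model

Agent $i$ has a complete and transitive preference over her fitted value. It is *single-peaked* at $y_i$: she strictly prefers $b$ to $a$ whenever $a<b\le y_i$ or $y_i\le b<a$. For a fixed design, a mechanism is a map $M:\mathbb R^n\to V$.

- $M$ is *strategyproof* if no agent can obtain a strictly preferred value by misreporting, whatever her single-peaked preference and the other reports.
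- $M$ is *group strategyproof* if no coalition can misreport so that all its members are weakly better off and one is strictly better off.
- A randomized $M$ is *truthful in expectation for the cost $\varphi$* if reporting $y_i$ always minimizes $\mathbb E\,\varphi(y_i-\hat y_i)$.

We consider the costs $\varphi(x)=x^2$ and $\varphi(x)=|x|$. A strategyproof mechanism is truthful in expectation for both, and so is any lottery over strategyproof mechanisms.

Let $\rho_p(M)\in[0,\infty]$ be the infimum of the constants $c$ such that

$$
\mathbb E\|y-M(y)\|_p^p\le c\,\min_{z\in V}\|y-z\|_p^p\qquad\text{for all }y\in\mathbb R^n.
$$

### B. Optimality guarantees for deterministic mechanisms

**Theorem 2.** *For every design, every $1\le p<\infty$ and every $\mathcal K$, Algorithm 1 is group strategyproof and satisfies*

$$
\|y-\hat y\|_p^p\le(d+2)^{p-1}\min_{z\in\mathcal K}\|y-z\|_p^p\qquad\text{for all }y\in\mathbb R^n.
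$$

**Theorem 3.** *Fix $d\ge0$.*

*(i) There is a design with $(d+1)(d+2)$ agents on which every mechanism that is truthful in expectation for the cost $x^2$ has $\rho_2\ge d+2$.*

*(ii) For every $1\le p<\infty$ and every integer $m\ge1$, there is a design on which every strategyproof mechanism has $\rho_p\ge\frac{m}{m+1}(d+2)^{p-1}$.*

Thus the best ratio that a strategyproof mechanism can guarantee over all designs is exactly $(d+2)^{p-1}$.

**Remark 2 (Strength of the incentive requirement).** Theorem 2 protects against coalitions with arbitrary single-peaked preferences. Theorem 3(i) assumes only that a single agent with quadratic cost cannot gain on average. Every requirement between these two therefore has the same optimal ratio $d+2$.

**Remark 3 (Vector responses).** If the responses are vectors and agents care about Euclidean distance, run Algorithm 1 with $p=2$ on each coordinate. An agent cannot reduce her error in any coordinate, so this rule is strategyproof, and its ratio is still at most $d+2$. When $V$ is spanned by cluster indicators, the rule returns a coordinatewise median of each cluster. This is the estimation step of [Jana et al., 2023].

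**Remark 4 (Computation).** For $p=2$ and $\mathcal K=V$, Algorithm 1 needs the leverage scores, one linear program, and one convex quadratic program to break ties. The incentive proof holds for any positive weights that do not depend on the reports. Rounding the weights therefore creates no opportunity to manipulate.

### C. Dimension-free guarantees for randomized mechanisms

**Theorem 4.** *Let $c_d=2-\dfrac{1}{\lfloor d/2\rfloor+2}$.*

*(i) For every design, Algorithm 2 is truthful in expectation for the cost $|x|$ and has $\rho_2\le c_d$.*

*(ii) On the design of Theorem 3(i), every mechanism that is truthful in expectation for the cost $|x|$ has $\rho_2\ge c_d$.*

**Remark 5 (Attitude to risk).** The costs $|x|$ and $x^2$ rank deterministic outcomes identically and differ only on lotteries. Yet the optimal ratio is below 2 for the first and equals $d+2$ for the second.

## V. Proof sketch of the main results

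### A. Proof sketch of Theorem 2

Consider moving the fit toward a competitor. Some agents' residuals initially shrink, and the others' grow. As with a median, optimality of the fit means that the second group carries at least half of the weighted movement. The following lemma converts this $\ell_1$ majority into a bound for the loss of interest.

**Lemma 5.** *Let $h\in V$, and let $[n]=B\cup C$ be a partition with $\sum_{i\in B}w_i|h_i|\ge\sum_{i\in C}w_i|h_i|$. Then*

$$
\|h_C\|_p^p\le r^{p-1}\|h_B\|_p^p.
$$

On $B$, the movement is bounded by the competitor's own residual. The lemma then bounds it on $C$. Appendix B gives the details.

### B. Proof sketch of Theorem 3

We place groups of agents at $N=d+2$ locations, so that the fitted values obey one linear constraint. After rescaling, the residuals must sum to a surplus $t$ determined by the reports. OLS splits the surplus evenly and pays $t^2/N$.

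Truthfulness forces each group's squared residual to grow with its report at a rate of about twice that residual. Summing over groups and averaging over profiles, the total loss grows at rate about $2t$. It therefore reaches about $t^2$. Appendix C carries this out on a lattice, so no regularity of the mechanism is assumed.

### C. Proof sketch of Theorem 4

A lie costs an agent its full size when she is interpolated. Otherwise it gains her at most its size times her remaining leverage. These two effects balance when $\mathbb E|S|=r/2$.

For the lower bound, the averaging argument with cost $|x|$ shows that only about half of the groups can share the surplus. Both parts are proved in Appendix D.

## Appendix A. Proof of Theorem 1

Let $n=2m+1$ and $L=2m-2$. Place $m$ agents at $(x,y)=(-1,0)$, another $m$ at $(1,0)$, and one at $(L,L)$. For the line $\alpha+\beta x$, put $s=\max(|\alpha|,|\beta|)$. Its $\ell_1$ loss is

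$$
2ms+|L-\alpha-\beta L|\ge 2ms+L-(L+1)s=L+s.
$$

The zero line has loss $L$, so it is the unique minimizer. Its squared loss is $L^2$, while the line $y=x$ has squared loss $2m$. The ratio is at least $(2m-2)^2/(2m)>2m-4=n-5$. ∎

## Appendix B. Proof of Theorem 2 and Lemma 5

**Proof of Theorem 2.** *Approximation.* Fix $z\in\mathcal K$, and put

$$
\xi=y-\hat y,\qquad h=\hat y-z\in V,\qquad e=y-z=\xi+h.
$$

Let $B=\{i:\xi_ih_i\ge0\}$ and $C=[n]\setminus B$. Since $\hat y-th\in\mathcal K$ for $t\in[0,1]$, the function $t\mapsto\sum_iw_i|\xi_i+th_i|$ has a nonnegative right derivative at 0. That derivative equals $\sum_Bw_i|h_i|-\sum_Cw_i|h_i|$, so Lemma 5 applies. With the triangle and Hölder inequalities, it gives

$$
\|\xi_C\|_p\le\|e_C\|_p+r^{1-1/p}\|h_B\|_p\le(r+1)^{1-1/p}\big(\|e_C\|_p^p+\|h_B\|_p^p\big)^{1/p}.
$$

For $i\in B$ we have $|e_i|=|\xi_i|+|h_i|$, so $\|\xi_B\|_p^p+\|h_B\|_p^p\le\|e_B\|_p^p$. Hence

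$$
\|\xi\|_p^p\le(r+1)^{p-1}\big(\|\xi_B\|_p^p+\|h_B\|_p^p+\|e_C\|_p^p\big)\le(r+1)^{p-1}\|e\|_p^p.
$$

Since $r+1=d+2$, this is the claimed bound.

*Incentives.* Let a coalition change the profile from $y$, in which its members are truthful, to $y'$. Let the two outputs be $z$ and $z+\delta$, and suppose that no member is worse off. We show that $\delta=0$.

For $t\in[0,1]$ define the convex, piecewise linear functions

$$
F(t)=\sum_iw_i|y_i-z_i-t\delta_i|,\qquad G(t)=\sum_iw_i|y_i'-z_i-t\delta_i|.
$$

By single-peakedness, each member $i$ has either $\delta_i=0$ or $\delta_i(y_i-z_i)>0$. Her term in $F$ thus has right derivative $-w_i|\delta_i|$ at 0, and her term in $G$ cannot have a smaller one. The terms of nonmembers coincide. Optimality of $z$ for $y$ now gives

$$
G'(0+)\ge F'(0+)\ge0.
$$

So $G$ is nondecreasing. It is also minimized at $t=1$, and is therefore constant. It follows that $F'(0+)=0$, so $F$ is constant near 0.

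The tie-breaking rule at $y$ then gives $\langle z,\delta\rangle\ge0$. Since $G$ is constant, $z$ is also a minimizer for $y'$, and the tie-breaking rule at $y'$ gives $\|z+\delta\|_2\le\|z\|_2$. These two inequalities force $\delta=0$. ∎

**Proof of Lemma 5.** Multiplying (1) by $\tau_i^{1-2/p}$ and summing over $i$ gives $\sum_i\tau_i=r$. Put $f_i=|h_i|/\tau_i^{1/p}$. Then

$$
w_i|h_i|=\tau_if_i,\qquad |h_i|^p=\tau_if_i^p.
$$

Write $h_i=a_i^{\mathsf T}\beta$. The Cauchy–Schwarz inequality and (1) give

$$
h_i^2\le\tau_i^{2/p}\sum_j\tau_j^{1-2/p}h_j^2,
$$

that is, $f_i^2\le\sum_j\tau_jf_j^2$. We may assume $h\ne0$ and rescale so that $\sum_j\tau_jf_j^2=1$. Then $0\le f_i\le1$ for all $i$.

Let $\ell=\sum_C\tau_if_i$. The hypothesis, together with $f_i^2\le f_i\le1$ on $C$, gives

$$
\sum_B\tau_if_i\ge\ell,\qquad \sum_B\tau_if_i^2\ge1-\ell,\qquad \sum_B\tau_i\le r-\ell.
$$

Set $u_i=rf_i\in[0,r]$. Since $(u-1)(u+r)=u^2+(r-1)u-r$, these three bounds yield

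$$
\sum_B\tau_i(u_i-1)(u_i+r)\ge r^2(1-\ell)+r(r-1)\ell-r(r-\ell)=0.
$$

Lemma 7 in Appendix E now gives

$$
r^p\sum_B\tau_if_i^p=\sum_B\tau_iu_i^p\ge\sum_B\tau_iu_i\ge r\ell\ge r\sum_C\tau_if_i^p.
$$

Dividing by $r$ completes the proof. ∎

## Appendix C. Proof of Theorem 3

**The design.** Let $N=r+1$. For $g=1,\dots,r$, group $g$ consists of $m$ agents at the $g$-th vertex of a nondegenerate simplex in $\mathbb R^d$. Group $N$ consists of $\lceil mr^p\rceil$ agents at its centroid.

Put $v=(1,\dots,1,-r)\in\mathbb R^N$. The possible fitted values at the $N$ locations are exactly the vectors $z$ with $\sum_gv_gz_g=0$.

For $u\in\mathbb Z^N$, consider the profile in which every member of group $g$ reports $u_g/v_g$. Call $t=\sum_gu_g$ its *level*. Let $z_g(u)$ be the possibly random fitted value of group $g$, and define

$$
R_g(u)=u_g-v_gz_g(u),\qquad\text{so that}\qquad\sum_gR_g(u)=t. \tag{2}
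$$

The $\ell_p^p$ loss lies between $m\sum_g|R_g|^p$ and $(m+1)\sum_g|R_g|^p$. Every vector with sum $t$ is the residual vector of some fit. In particular, for $p=2$ and $m=1$ there are $r(r+1)$ agents, the loss equals $\sum_gR_g^2$, and the optimum is $t^2/N$.

**Groups cannot gain.** Give all members of a group the same preference, and let them switch to a common false report one at a time. They always share one fitted value. Each switch is a deviation by one truthful agent, so it cannot improve that value for the common preference. Hence the joint switch cannot improve it either. The same argument applies to expected costs.

Let $\varphi$ be $x^2$ or $|x|$, and suppose the mechanism is truthful in expectation for $\varphi$. Let $\mathbf 1_g$ be the $g$-th unit vector. Both costs are even and homogeneous, so the deviation of group $g$ from $u$ to $u+\mathbf 1_g$ gives

$$
\mathbb E\,\varphi(R_g(u))\le\mathbb E\,\varphi\big(R_g(u+\mathbf 1_g)-1\big). \tag{3}
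$$

**Averaging.** We may assume that the ratio under consideration is finite. Then $\mathbb E\sum_gR_g^2$ is bounded on each level, both for randomized mechanisms with $p=2$ and for deterministic mechanisms with any $p$.

For integers $t,L\ge0$, let

$$
\Delta_t^L=\Big\{u\in\mathbb Z^N:\ \sum_gu_g=t,\ \ u_g\ge-L\text{ for all }g\Big\}.
$$

For a function $Z$ of the residual vector, let $\langle Z\rangle_t$ be the limit, as $L\to\infty$, of the average of $\mathbb EZ$ over $\Delta_t^L$. We use only finitely many functions on each level, and each has bounded expectation there. By a diagonal argument, all these limits exist along one sequence of values of $L$, which we fix.

**Lemma 6.** *If (3) holds, then for every integer $T\ge1$,*

$$
\Big\langle\sum_g\varphi(R_g)\Big\rangle_T\ \ge\ \sum_{t=1}^T\Big\langle\sum_g\big[\varphi(R_g)-\varphi(R_g-1)\big]\Big\rangle_t.
$$

*Proof.* For each $g$, the map $u\mapsto u+\mathbf 1_g$ sends $\Delta_{t-1}^L$ injectively into $\Delta_t^L$. Since $\varphi\ge0$, summing (3) gives

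$$
\sum_{u\in\Delta_{t-1}^L}\sum_g\mathbb E\,\varphi(R_g(u))\le\sum_{u\in\Delta_t^L}\sum_g\mathbb E\,\varphi(R_g(u)-1).
$$

We have $|\Delta_t^L|=\binom{t+NL+N-1}{N-1}$, so $|\Delta_t^L|/|\Delta_{t-1}^L|\to1$ as $L\to\infty$. Hence

$$
\Big\langle\sum_g\varphi(R_g)\Big\rangle_{t-1}\le\Big\langle\sum_g\varphi(R_g-1)\Big\rangle_t.
$$

Subtract both sides from $\langle\sum_g\varphi(R_g)\rangle_t$, sum over $t=1,\dots,T$, and use $\langle\sum_g\varphi(R_g)\rangle_0\ge0$. ∎

**Proof of (i).** Take $p=2$, $m=1$ and $\varphi(x)=x^2$. By (2), on level $t$ we have $\sum_g[R_g^2-(R_g-1)^2]=2t-N$. Lemma 6 gives

$$
\Big\langle\sum_gR_g^2\Big\rangle_T\ge T(T+1-N). \tag{4}
$$

The left side is at most $\rho_2T^2/N$. Letting $T\to\infty$ gives $\rho_2\ge N=d+2$.

**Proof of (ii).** A strategyproof mechanism satisfies (3) for $\varphi(x)=x^2$, so (4) holds for this design too.

We claim that $R_g(u)\ge0$ on every level $t>0$. Group $g$ can deviate to $u-t\mathbf 1_g$, which has level 0. There the optimal loss is zero, so a mechanism with finite ratio fits exactly. The group then receives the value $(u_g-t)/v_g$.

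If $R_g(u)<0$, this value and $z_g(u)$ lie strictly on opposite sides of the peak $u_g/v_g$. Some single-peaked preference strictly prefers the first: take a cost that is linear on each side of the peak and steep enough on the side of $z_g(u)$. The group would then gain, which is impossible. This proves the claim.

On level $T$ we therefore have $\sum_gR_g^2\le T\max_gR_g$. By (4), the supremum of $\max_gR_g$ over that level is at least $T+1-N$. Comparing with the fit that has $R_g=T/N$ for all $g$, we get, for $T\ge N$,

$$
\rho_p\ge\frac{m\,(T+1-N)^p}{(m+1)\,N\,(T/N)^p}.
$$

The right side tends to $\frac m{m+1}N^{p-1}$ as $T\to\infty$. ∎

## Appendix D. Proof of Theorem 4

Let $k=\lceil r/2\rceil=\lfloor d/2\rfloor+1$, so that $c_d=(2k+1)/(k+1)$.

**Proof of (i).** Let $e=(I-H)y$ be the OLS residual. If $\det H_S>0$, the output of Algorithm 2 is

$$
\hat y=Hy+H_{\cdot S}H_S^{-1}e_S. \tag{5}
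$$

Indeed, this vector lies in $V$ and agrees with $y$ on $S$. Its residual is orthogonal to every $h\in V$ with $h_S=0$, so it is the constrained minimizer.

*Approximation.* Since $e\perp V$ and $H^2=H$, equation (5) gives

$$
\|y-\hat y\|_2^2=\|e\|_2^2+e_S^{\mathsf T}H_S^{-1}e_S.
$$

By the matrix determinant lemma,

$$
\det(H_S)\,e_S^{\mathsf T}H_S^{-1}e_S=\det\big((H+ee^{\mathsf T})_S\big)-\det H_S.
$$

The right side is also nonnegative when $\det H_S=0$. Summing over all $S$ of size $s$ and using Lemma 8(b),

$$
\mathbb E\big[\|y-\hat y\|_2^2\,\big|\,s\big]\le\left(1+\frac{\binom r{s-1}}{\binom rs}\right)\|e\|_2^2=\frac{r+1}{r+1-s}\,\|e\|_2^2.
$$

If $r=2k$, then $s=k$ and the factor is $c_d$. If $r=2k-1$, the two equally likely factors are $2k/(k+1)$ and $2$, and their mean is again $c_d$.

*Incentives.* The law of $S$ does not depend on the reports. Suppose agent $i$ adds $\delta$ to her report.

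If $i\in S$, her cost rises from 0 to $|\delta|$. If $i\notin S$, then by (5) her fitted value moves by $\gamma_S\delta$, where

$$
\gamma_S=H_{ii}-H_{iS}H_S^{-1}H_{Si}=\frac{\det H_{S\cup\{i\}}}{\det H_S}\ge0.
$$

In that case her cost falls by at most $\gamma_S|\delta|$. Lemma 8(c) gives

$$
\mathbb P[i\in S\mid s]=\frac sr H_{ii},\qquad
\mathbb E\big[\gamma_S\mathbf 1\{i\notin S\}\,\big|\,s\big]\le\frac{\binom{r-1}{s}}{\binom rs}H_{ii}=\frac{r-s}{r}H_{ii}.
$$

Her expected cost therefore changes by at least $|\delta|H_{ii}(2\,\mathbb Es-r)/r=0$.

**Proof of (ii).** Use the design and notation of Appendix C with $p=2$ and $m=1$, and assume $\rho_2<\infty$. Note that $N\in\{2k,2k+1\}$. On level $t\ge1$, define

$$
J=\#\{g:R_g\ge1\},\qquad \nu=\frac1t\sum_g\max(-R_g,0),
$$

and put $J_t=\langle J\rangle_t$ and $\nu_t=\langle\nu\rangle_t$.

By (2), the positive residuals sum to $t(1+\nu)$, and $\sum_g|R_g|=t(1+2\nu)$. The Cauchy–Schwarz inequality gives $\mathbb E\sum_g|R_g|\le\sqrt{\rho_2}\,t$, so the sequence $\nu_t$ is bounded.

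For every real $x$ we have $|x|-|x-1|\ge2\cdot\mathbf 1\{x\ge1\}-1$. Lemma 6 with $\varphi(x)=|x|$ then gives $T(1+2\nu_T)\ge\sum_{t=1}^T(2J_t-N)$, that is,

$$
\frac1T\sum_{t=1}^TJ_t\le\frac{N+1}2+\nu_T. \tag{6}
$$

Now let $t>N$. The residuals that are at least 1 have sum at least

$$
t(1+\nu)-N\ge(t-N)(1+\nu)>0.
$$

Hence $1\le J\le N$, and

$$
\frac{\sum_gR_g^2}{(t-N)^2}\ge\frac{(1+\nu)^2}{J}\ge\frac1J+\frac{2\nu}N\ge\frac{2k+1-J+\nu}{k(k+1)}.
$$

The last step uses $(J-k)(J-k-1)\ge0$, which holds because $J$ is an integer, and $N\le2k(k+1)$. Applying $\langle\cdot\rangle_t$ gives

$$
\frac{\rho_2}{N}\cdot\frac{t^2}{(t-N)^2}\ge\frac{2k+1-J_t+\nu_t}{k(k+1)}.
$$

Average this over $N<t\le T$ and use (6). Since $J_t$ and $\nu_t$ are bounded, as $T\to\infty$ we obtain

$$
\frac{k(k+1)}N\,\rho_2\ge2k+1-\frac{N+1}2+\Big(\frac1T\sum_{t=1}^T\nu_t-\nu_T\Big)-o(1).
$$

Let $T\to\infty$ along a sequence on which $\nu_T\to\liminf_t\nu_t$. Along this sequence, the term in parentheses has nonnegative lower limit. Therefore

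$$
\rho_2\ge\frac{N}{k(k+1)}\Big(2k+1-\frac{N+1}2\Big).
$$

For both $N=2k$ and $N=2k+1$, the right side equals $(2k+1)/(k+1)=c_d$. ∎

## Appendix E. Technical results

**Lemma 7.** *For $p\ge1$, $r\ge1$ and $0\le u\le r$,*

$$
u^p\ge u+\frac{p-1}{r+1}(u-1)(u+r).
$$

*Proof.* The inequality $e^x\ge1+x$ gives $u^p\ge u+(p-1)u\log u$, with $0\log0=0$. It therefore suffices to prove

$$
u\log u\ge(u-1)+\frac{(u-1)^2}{r+1},
$$

because the right side equals $(u-1)(u+r)/(r+1)$.

On $(0,1]$, the second derivative of $u\log u$ is at least 1. Taylor's theorem gives $u\log u\ge(u-1)+(u-1)^2/2$ on $[0,1]$, which suffices since $r+1\ge2$.

On $[1,r]$, the standard bound $\log u\ge2(u-1)/(u+1)$ gives $u\log u\ge(u-1)+(u-1)^2/(u+1)$, which suffices since $u\le r$. ∎

**Lemma 8.** *Let $H$ be an orthogonal projection of rank $r$, let $He=0$, and let $i\in[n]$. For every integer $s\ge0$, with sums over sets $S$ of size $s$:*

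*(a)* $\sum_S\det H_S=\binom rs$;

*(b)* $\sum_S\big[\det\big((H+ee^{\mathsf T})_S\big)-\det H_S\big]=\binom r{s-1}\|e\|_2^2$;

*(c)* $\sum_{S\ni i}\det H_S=\binom{r-1}{s-1}H_{ii}$.

*Binomial coefficients outside their usual range are zero.*

*Proof.* The principal minors of order $s$ of a symmetric matrix sum to the $s$-th elementary symmetric polynomial of its eigenvalues. Apart from zeros, $H$ has $r$ eigenvalues equal to 1, and $H+ee^{\mathsf T}$ has these together with $\|e\|_2^2$. This proves (a) and (b).

For (c), write $H=UU^{\mathsf T}$ with $U^{\mathsf T}U=I_r$, and let $b^{\mathsf T}$ be the $i$-th row of $U$. Deleting row and column $i$ from $H$ leaves a matrix with the same nonzero eigenvalues as $I_r-bb^{\mathsf T}$. The latter has eigenvalue 1 repeated $r-1$ times, and the eigenvalue $1-H_{ii}$. Hence

$$
\sum_{S\not\ni i}\det H_S=\binom{r-1}s+(1-H_{ii})\binom{r-1}{s-1}.
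$$

Subtracting this from (a) gives (c). ∎
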